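\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand\CC{\mathbb{C}}
\newcommand\RR{\mathbb{R}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\PP{\mathbb{P}}
\newcommand\calB{\mathcal{B}}
\newcommand\calH{\mathcal{H}}
\newcommand\calM{\mathcal{M}}
\newcommand\calQ{\mathcal{Q}}
\newcommand\calT{\mathcal{T}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Rank two orbit closures of reflection type]{There are thirteen non-trivial rank two orbit closures of reflection type}
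\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The gothic locus, the quadrilateral loci of Eskin--McMullen--Mukamel--Wright and two recent examples of Lam are rank two $\GL^+(2,\RR)$-orbit closures whose surfaces carry a pencil of one-forms with a finite reflection group as monodromy group. We classify the orbit closures of this kind. Apart from strata and their double covers there are exactly thirteen, and none of them comes from $H_4$, $E_6$, $E_7$ or $E_8$. We also show that the monodromy is automatically generated by reflections when it acts in dimension at most four. It follows that the construction gives no four-dimensional orbit closure defined over $\QQ$ in genus five.
\end{abstract}

\maketitle

\section{Introduction}

Let $\calH$ be a stratum of holomorphic one-forms $(X,\omega)$ and let $\Sigma\subset X$ be the set of zeros of $\omega$. By Eskin--Mirzakhani--Mohammadi \cite{EMM} and Filip \cite{Filip}, every $\GL^+(2,\RR)$-orbit closure $\calM\subseteq\calH$ is an algebraic variety which is locally a linear subspace $T\calM\subseteq H^1(X,\Sigma;\CC)$ defined over $\RR$. Its \emph{rank} is half the dimension of the image of $T\calM$ in $H^1(X;\CC)$. We call $\calM$ \emph{trivial} if it is a component of a stratum, or consists of the orientation double covers of a component of a stratum of quadratic differentials.

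Very few orbit closures of rank at least two are known besides the trivial ones and their covers. The first were found in \cite{MMW,EMMW} using dihedral groups. Lam \cite{Lam} recently constructed two more from the reflection groups $F_4$ and $H_3$. He observed that these examples follow a common ansatz, and raised the possibility that it produces others \cite[\S1.9]{Lam}. In this paper we determine all of them. We use the following precise form of the ansatz.

\begin{definition}\label{def}
An orbit closure $\calM$ of rank two is a \emph{pencil locus} if there are a Euclidean space $U$, an absolutely irreducible finite group $G\subset O(U)$ and a vector $v\neq0$ in $U$ with the following property. Over a non-empty open subset of $\calM$ there is a holomorphic family of connected $G$-covers $x:Z\to\PP^1$, with $G$-equivariant $U_\CC$-valued holomorphic one-forms $\Omega$, such that
\begin{enumerate}
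\item $(X,\omega)=(Z/G_v,\ip{v}{\Omega})$,
\item $x\omega$ is holomorphic, and
\item $T\calM$ is the image of $(H^1(Z,x^{-1}(x(\Sigma));\CC)\otimes U)^G$ under contraction with $v$.
\end{enumerate}
It is of \emph{reflection type} if the local monodromy at every branch value other than $\infty$ is a reflection of $U$.
\end{definition}

Condition (2) says that $x$ is given by a pencil of one-forms containing $\omega$. Condition (3) says that the periods of $\omega$ satisfy no linear relations beyond those imposed by $G$. Relative periods are not mentioned in \cite[\S1.9]{Lam}, but in the examples listed there all zeros lie over $\infty$, where the monodromy has no fixed vector. In that situation (3) only asks that $U$ have multiplicity four in $H^1(Z)$.

\begin{theorem}[\textbf{Classification}]\label{thm:main}
There are exactly thirteen non-trivial pencil loci of reflection type. They are listed in Table~\ref{table}.
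\end{theorem}

\begin{table}[ht]
\begin{tabular}{rlllcl}
 & $G$ & orbit of $v$ & monodromy at $\infty$ & $\dim\calM$ & stratum\\ \hline
1 & $I_2(5)$ & pentagon & rotation by $4\pi/5$ & 4 & $\calH(6)$\\
2 & $I_2(6)$ & hexagon & $-1$ & 4 & $\calH(2^3)$\\
3 & $I_2(6)$ & hexagon & rotation by $2\pi/3$ & 4 & $\calH(3^2)$\\
4 & $I_2(6)$ & hexagon & reflection fixing $v$ & 5 & $\calH(2^2,1^2)$\\
5 & $I_2(6)$ & hexagon & $1$ & 6 & $\calH(1^6)$\\
6 & $I_2(8)$ & octagon & $-1$ & 4 & $\calH(2^4)$\\
7 & $I_2(8)$ & octagon & rotation by $3\pi/4$ & 4 & $\calH(10)$\\
8 & $I_2(10)$ & decagon & $-1$ & 4 & $\calH(2^5)$\\
9 & $B_3$ & cube & $3$-cycle & 5 & $\calH(3^2,1^2)$\\
10 & $B_3$ & cube & transposition & 6 & $\calH(2^2,1^4)$\\
11 & $B_3$ & cube & $1$ & 7 & $\calH(1^8)$\\
12 & $H_3$ & icosahedron & $-$(rotation by $2\pi/5$) & 4 & $\calH(12,2)$\\
13 & $F_4$ & short roots & $-1$ & 4 & $\calH(2^{12})$
\end{tabular}
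\medskip
\caption{The non-trivial pencil loci of reflection type.}\label{table}
\end{table}

Rows 1--3 and 6--8 are the quadrilateral loci of \cite{EMMW}, row 2 being the gothic locus of \cite{MMW}. Rows 12 and 13 are Lam's examples; see \cite[Table 1]{Lam} for these eight loci. Rows 9--11 have codimension one in the doubles of $\calQ(6,2)$, $\calQ(4,2,2)$ and $\calQ(2^4)$, where primitive loci of codimension one were found in \cite{Con}. We do not claim that any entry is new. The content of the theorem is that the list is complete.

In small dimension no assumption on the monodromy is needed.

\begin{theorem}[\textbf{Reflections are automatic in low dimension}]\label{thm:auto}
A pencil locus with $\dim U\le4$ is of reflection type. This applies to every pencil locus of genus at most five.
\end{theorem}

We do not know whether the bound on $\dim U$ can be removed, or whether every rank two orbit closure covers a pencil locus.

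\subsection{Teichm\"uller curves in genus five}
A four-dimensional rank two orbit closure defined over $\QQ$ contains infinitely many non-arithmetic Teichm\"uller curves \cite{EFW}. This produces infinitely many primitive Teichm\"uller curves in genus $2$, $3$, $4$ and $13$. McMullen \cite{McM} asks whether there are infinitely many in genus five. They cannot be obtained in this way from a pencil locus.

\begin{corollary}
No four-dimensional pencil locus of genus five is defined over $\QQ$.
\end{corollary}

\begin{proof}
Trivial loci of rank two and dimension four have genus at most four. By Theorems~\ref{thm:main} and~\ref{thm:auto} this leaves row 6. There the character of $U$ is irrational, so $T\calM$ is not defined over $\QQ$.
\end{proof}

\subsection*{Related work}
Apisa \cite{Apisa} developed a general construction of orbit closures from Hurwitz spaces. In \cite{Con} it is shown that the orbit closures called contractive there are trivial or loci of covers in rank at least three, and come from Apisa's construction in rank two. That paper also contains a locus in the stratum of row 13. A locus in the stratum of row 12 was first detected numerically by Delecroix and R\"uth \cite{DR}. Eskin, Filip and Wright \cite{EFW} proved that each genus contains finitely many orbit closures of rank two, which places no bound on the genus. The connection used in Section~\ref{sec:connection} is of Dunkl type. Such connections on complements of hyperplane arrangements are studied in \cite{CHL,Veselov}.

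\subsection{Outline of the proof of Theorem~\ref{thm:main}}
Write $\Omega=w\,dx$. Counting the zeros of $\omega$ gives a numerical constraint on $(G,v)$, which rules out the classical groups of large rank. It is not enough for the remaining groups, because $\omega$ might vanish to unexpectedly high order over $\infty$.

We control these orders with the space $\calT$ of equivariant $U_\CC$-valued functions on $Z$ that grow at most like $x$. It has dimension $\dim U-1$ and trivializes the bundle of hyperplanes $w^\perp$. In Section~\ref{sec:deform} we show that an unexpected zero, or a local monodromy that is not a reflection, produces a family of exact forms whose derivatives give four independent elements of $\calT$. This is impossible if $\dim U\le4$. In Section~\ref{sec:connection} we use the orbit of $v$ to put a logarithmic connection on $w^\perp$. For $F_4$, $H_4$ and $E_n$ its residues are scalars, and this forces the monodromy at $\infty$ to be $\pm1$. Section~\ref{sec:list} derives the table, and Section~\ref{sec:unique} shows that each row occurs exactly once.

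\section{Preliminaries}

Fix a pencil locus $\calM$. Let $S\subset\CC$ be the set of finite branch values and $n=|S|$. We write $\sigma_p$ for the local monodromy at $p\in\CC$ and $\sigma$ for the one at $\infty$. The $\sigma_p$ generate $G$. Put
\[
d=\dim U,\qquad r=\dim U^\sigma,\qquad H_U=(H^1(Z,x^{-1}(\infty);\CC)\otimes U)^G .
\]
By (3) the multiplicity of $U$ in $H^1(Z)$ is four. Hence $\dim H_U=4+r$, the forms $\Omega$ and $x\Omega$ are a basis of the equivariant holomorphic forms, and the Chevalley--Weil formula reads
\begin{equation}\label{eq:CW}
\sum_{p\in S}\codim U^{\sigma_p}=d+4+r .
\end{equation}
By (2), every point of $X$ over $\infty$ is a zero of $\omega$. The inner product is extended bilinearly to $U_\CC$, and $\perp$ refers to this extension.

\subsection*{Sections}
A \emph{section} is an equivariant meromorphic function $s:Z\to U_\CC$. By irreducibility, the values of a non-zero section on any open set span $U_\CC$, and a bounded section is zero. We view sections as multivalued functions of $x$ and expand them in Puiseux series. Each coefficient lies in the eigenspace of the local monodromy determined by its exponent. The form $s\,dx$ is holomorphic over $p$ if $s=o(|x-p|^{-1})$, and over $\infty$ if $s=o(|x|^{-1})$.

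Write $\Omega=w\,dx$, so that $w=o(|x|^{-2})$ at $\infty$. Let $\calT$ be the space of sections that are bounded over every $p\in\CC$ and are $O(|x|)$ at $\infty$. For $t\in\calT$ and $p\in\CC$, let $t[p]$ be the sum of the coefficients of $(x-p)^a$ with $0\le a<1$. Let $w[p]$ be the corresponding sum for $w$ over $-1<a\le0$. If $t_a$ and $w_a$ denote the coefficients of $x^a$ at $\infty$, set
\[
t[\infty]=\sum_{0<\gamma\le1}t_\gamma,\qquad w[\infty]=\sum_{0<\gamma\le1}w_{-2-\gamma}.
\]
We write $U_\gamma$ for the eigenspace of $\sigma$ in which $t_\gamma$ lies. Thus $U_\CC=\bigoplus_{0<\gamma\le1}U_\gamma$ and $w_{-2-\gamma}\in\overline{U_\gamma}$.

\begin{lemma}\label{lem:T}
We have $\ip tw=0$ for all $t\in\calT$. For every $p\in\PP^1$ the vector $w[p]$ is non-zero, and $t\mapsto t[p]$ is an isomorphism $\calT\to w[p]^\perp$. In particular $\dim\calT=d-1$.
\end{lemma}

\begin{proof}
The rational function $\ip tw$ has no finite pole and vanishes at $\infty$, so it is zero. Its value at $p$, or its coefficient of $x^{-2}$ if $p=\infty$, is $\ip{t[p]}{w[p]}$. If $w[p]=0$, then $\Omega/(x-p)$, respectively $x^2\Omega$, is a third holomorphic form. If $t[p]=0$, then $t/(x-p)$, respectively $t$, is bounded and hence zero.

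It remains to show that $\dim\calT\ge d-1$. The principal parts $\sum t_\gamma x^\gamma$ form a space of dimension $d$. One of them comes from a section in $\calT$ if and only if its residue pairings with $\Omega$ and $x\Omega$ vanish. The first pairing always vanishes, because $w=o(|x|^{-2})$.
\end{proof}

\subsection*{Counting zeros}
Let $y\neq0$ be a vector in $U$ with orbit $y_1,\dots,y_N$. Define $\gamma_i>0$ by $|\ip{y_i}{w}|\asymp|x|^{-2-\gamma_i}$, and let $\bar\gamma(y)$ be the average of the $\gamma_i$. A cycle of $\sigma$ of length $e$ through $y_i$ gives a zero of order $e(1+\gamma_i)-1$ of the form $\ip y\Omega$ on $Z/G_y$. Since $e\gamma_i$ is a positive integer,
\begin{equation}\label{eq:cycles}
N\bar\gamma(y)\ge\#\{\text{cycles of $\sigma$ on }Gy\}.
\end{equation}
Let $Nz(y)$ be the number of zeros of this form over $\CC$, with multiplicity.

Suppose that all $\sigma_p$, $p\in S$, are reflections, so that $n=d+4+r$. Let $\mu_p(y)$ be the proportion of the $y_i$ moved by $\sigma_p$. It is also the proportion of the conjugates of $\sigma_p$ that move $y$. The divisor of the rational function $\prod_i\ip{y_i}{w}$ has degree zero, which gives
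\begin{equation}\label{eq:count}
\sum_{p\in S}\mu_p(y)=4+2\bar\gamma(y)+2z(y).
\end{equation}
From now on $v_1,v_2,\dots$ is the orbit of $v$, and $\gamma_i$ refers to $v_i$.

\subsection*{Variations}
Let $\calB$ be the product of the open set in Definition~\ref{def} with the group of affine changes of $x$. We freely shrink $\calB$, so that the points of $S$ move holomorphically and all orders of vanishing under discussion are constant. A tangent vector $\delta$ to $\calB$ acts on families of sections by differentiation at fixed $x$. We write $\dot p$ for the velocity of $p\in S$.

\begin{lemma}\label{lem:move}
Let $s$ be a holomorphic family of non-zero sections. At a generic point of the base, $\delta s=0$ implies $\dot p=0$ for all $p\in S$.
\end{lemma}

\begin{proof}
The values of $s$ near $p$ span $U_\CC$, so its expansion has a first term $c(x-p)^a$ with $a\notin\mathbb Z$. The coefficient of $(x-p)^{a-1}$ in $\delta s$ is $-a\dot pc$.
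\end{proof}

Let $f=\int\Omega$, based at a point over $\infty$. The multivalued function $\delta f$ has periods $\delta[\Omega]\in H_U$, and
\[
\delta f=-\dot p\,w+O(1)\ \text{ over }p\in S,\qquad \delta f=\text{const}+o(|x|^{-1})\ \text{ over }\infty .
\]
The dual of $H_U$ is $(H^1(Z\setminus x^{-1}(\infty);\CC)\otimes U)^G$. Let $\xi$ be an equivariant meromorphic form which is holomorphic over $\CC$. By the bilinear relations, the pairing of $\delta[\Omega]$ with $[\xi]$ is a fixed non-zero multiple of
\begin{equation}\label{eq:pair}
\sum_{p\in S}\dot p\,\Res_p\ip w\xi-\Res_\infty\ip{\delta f}{\xi},
\end{equation}
where the last term uses the branch of $\delta f$ that vanishes at $\infty$.

\section{Deformations of the pencil}\label{sec:deform}

\begin{proposition}\label{prop:tangent}
The natural map $T\calM\to H_U$ is an isomorphism, and the velocity vectors $(\dot p)_{p\in S}$ fill a space of dimension $5+r$. If $\omega$ vanishes on the sheet $v_i$ over some $p\in\CC$, then $v_i\perp U^{\sigma_p}$.
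\end{proposition}

\begin{proof}
The map is onto by (3). If $\delta[\Omega]=0$, then $\delta f$ is a section and $\delta f\,dx$ is holomorphic. Hence $\delta f=(a+bx)w$, which is the variation produced by an affine change of $x$. After subtracting that change we have $\delta w=0$. By Lemma~\ref{lem:move} neither the cover nor $\Omega$ moves, so the map is injective.

Thus $\dim\calB=6+r$. If all $\dot p$ vanish, then $\delta\Omega$ and $x\,\delta\Omega$ are holomorphic, so $\delta$ just rescales $\Omega$. This gives the second claim.

Finally, by (3) each $e\in U^{\sigma_p}$ defines a vector in $T\calM$ which maps to zero in $H_U$ and moves the given zero with velocity $\ip{v_i}{e}$ relative to the zeros over $\infty$. So $\ip{v_i}{e}=0$.
\end{proof}

\begin{proposition}\label{prop:small}
Suppose $d\le4$. After shrinking $\calB$ the following hold.
\begin{enumerate}
\item[(a)] Every $\sigma_p$, $p\in S$, is a reflection, and $z(v)=0$.
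\item[(b)] No eigenvector of $\sigma$ is orthogonal to $w[\infty]$ on all of $\calB$. Each $\gamma_i$ is the smallest $\gamma$ such that $v_i$ has a non-zero component in $U_\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Fix $p\in S$ and restrict to the hypersurface of $\calB$ where $p=0$. The velocity vectors still fill a space of dimension at least four. Suppose that $(U^{\sigma_p})^\perp\cap w[p]^\perp\neq0$ on an open set. By Lemma~\ref{lem:T} there is a family of non-zero $t\in\calT$ with $t=o(1)$ over $0$. The form $\xi=t\,dx/x$ is holomorphic over $\CC$. We have $\ip w\xi=0$, and $\xi/dx$ is bounded at $\infty$, so \eqref{eq:pair} vanishes for all $\delta$. By Proposition~\ref{prop:tangent}, $\xi$ is exact.

Hence $\delta\xi$ is exact as well. It is holomorphic over $\CC$ and $\delta\xi/dx$ is bounded at $\infty$, so $\delta\xi=dh$ for a unique $h\in\calT$. By Lemma~\ref{lem:move} the linear map $\delta\mapsto h$ has rank at least four. This contradicts $\dim\calT\le3$.

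So generically $(U^{\sigma_p})^\perp\cap w[p]^\perp=0$. This means that $\sigma_p$ is the reflection in a root $\alpha$ with $\ip{\alpha}{w[p]}\neq0$. Consequently $\omega$ does not vanish at the ramification points over $p$. By Proposition~\ref{prop:tangent} it does not vanish at any unramified point over $\CC$.

(b) Suppose $0\neq e\in U_\gamma$ is orthogonal to $w[\infty]$ on $\calB$. Let $t\in\calT$ be the section with $t[\infty]=e$, so that $t=ex^\gamma+O(1)$, and put $\xi=t\,dx$. We have $\ip ew=O(|x|^{-3-\gamma})$ and therefore $\ip{e}{\delta f}=O(|x|^{-2-\gamma})$. Again \eqref{eq:pair} vanishes and $\xi$ is exact. Since $e$ is constant, $\delta t$ is bounded at $\infty$, and we reach the same contradiction. The last claim follows by taking for $e$ the components of the $v_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:auto}]
The first statement is Proposition~\ref{prop:small}(a). The forms $(a+bx+\ip vt)\,\omega$ with $a,b\in\CC$ and $t\in\calT$ are holomorphic on $X$. If such a form vanishes, then summing over the sheets gives $a=b=0$, and so $t=0$. Thus $X$ has genus at least $d+1$.
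\end{proof}

The next result holds for every $d$.

\begin{proposition}\label{prop:eigen}
If $w[\infty]$ is an eigenvector of $\sigma$ on all of $\calB$, then $\sigma=\pm1$, and generically no $v_i$ is orthogonal to $w[\infty]$.
\end{proposition}

\begin{proof}
We have $w=w[\infty]x^{-2-\gamma}+o(|x|^{-3})$ for some $\gamma$. By Proposition~\ref{prop:tangent} there is a vector field $\delta$ on $\calB$ with $\delta[\Omega]=[x\Omega]$. Then $k=\delta f-\int x\Omega$ is a section. It is $o(|x-p|^{-1})$ over each $p\in\CC$, and $k-x^2w/\gamma=o(|x|^{-1})$ at $\infty$. So $(k-x^2w/\gamma)\,dx$ is holomorphic, and $k=qw$ for a polynomial $q$ of degree exactly two. Differentiating in $x$ gives
\[
\delta w=qw'+(x+q')w .
\]
Along a flow line of $\delta$ we therefore have $[w_\tau]=[w_0]\circ\phi_\tau$ as multivalued maps to $\PP(U_\CC)$, where the $\phi_\tau$ are M\"obius transformations. Since $\deg q=2$, the point $\phi_\tau(\infty)$ moves. For small $\tau\neq0$ it is not a branch value, so $[w_\tau]$ is single-valued near $\infty$. As the values of $w_\tau$ span $U_\CC$, the monodromy $\sigma$ is scalar. The points $[w_\tau[\infty]]=[w_0](\phi_\tau(\infty))$ also span, which gives the second claim.
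\end{proof}

\section{A connection on $w^\perp$}\label{sec:connection}

In this section $\calM$ is of reflection type and $G$ is one of $F_4,H_4,E_6,E_7,E_8$. We use two standard properties of these groups.

First, the centralizer of a reflection acts irreducibly on its mirror. Indeed it contains $B_3$, $H_3$, $A_5$, $D_6$, $E_7$ respectively.

Second, $G$ acts absolutely irreducibly on the traceless quadratic forms. The quadratic forms vanishing on $Gv$ form an invariant subspace, which contains neither the invariant form nor all traceless forms. It is therefore zero. In particular
\begin{equation}\label{eq:two}
Gv\text{ is not contained in the union of two hyperplanes of }U_\CC .
\end{equation}

It follows that $z(v)=0$. Indeed, if $w[p]$ were orthogonal to the root $\alpha$ of $\sigma_p$, then $\omega$ would vanish at all ramification points over $p$. Proposition~\ref{prop:tangent} would give $Gv\subset\RR\alpha\cup\alpha^\perp$, contrary to \eqref{eq:two}. We conclude as in Proposition~\ref{prop:small}(a).

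Rescale $v$ so that $\sum_iv_i\otimes v_i$ is the identity of $U$, and put
\[
A=\sum_i\frac{\ip{v_i}{w'}}{\ip{v_i}{w}}\,v_i\otimes v_i,\qquad
\kappa_p=\frac{d\,\mu_p(v)-1}{2(d-1)} .
\]

\begin{proposition}\label{prop:flat}
Every $t\in\calT$ satisfies
\[
t'+At+\sum_{p\in S}\frac{\kappa_p}{x-p}\,t=0 .
\]
\end{proposition}

\begin{proof}
Call the left side $\rho$. The operator $A$ is symmetric and $Aw=w'$, so $\ip\rho w=\ip tw'=0$. Since $z(v)=0$, the section $\rho$ is holomorphic over $\CC\setminus S$. It is bounded at $\infty$, because $A=O(|x|^{-1})$.

Let $p\in S$ and let $\alpha$ be the root of $\sigma_p$. The function $\ip{v_i}{w}$ has order $-1/2$ at $p$ if $\sigma_p$ moves $v_i$, and order $0$ otherwise. Hence
\[
A=-\frac{\Pi}{2(x-p)}+O(|x-p|^{-1/2}),\qquad \Pi=\sum_{\sigma_pv_i\neq v_i}v_i\otimes v_i .
\]
The symmetric operator $\Pi$ fixes $\alpha$, has trace $d\,\mu_p(v)$ and commutes with the centralizer of $\sigma_p$. So it acts on $\alpha^\perp$ as the scalar $2\kappa_p$. Therefore $(x-p)\rho=c\,\alpha\,(x-p)^{1/2}+O(|x-p|)$ for some $c\in\CC$. Pairing with $w$ gives $c\ip{\alpha}{w[p]}=0$, so $c=0$. Thus $\rho$ is bounded, and hence zero.
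\end{proof}

\begin{proposition}\label{prop:dichotomy}
Let $s=2-\sum_p\kappa_p$. Either $s>0$ and $r\ge d-2$, or $s=0$ and $\sigma=\pm1$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the operator acting as $\gamma$ on $U_\gamma$, and let $\Lambda=\sum_i\gamma_i\,v_i\otimes v_i$. Let $w_*x^{-2-\gamma_*}$ be the leading term of $w$ at $\infty$. We have $\gamma_i\ge\gamma_*$, with equality when $\ip{v_i}{w_*}\neq0$. So $\Lambda\ge\gamma_*$ as a Hermitian operator, and $w_*$ and $\overline{w_*}$ are eigenvectors of $\Lambda$ with eigenvalue $\gamma_*$.

At $\infty$, Proposition~\ref{prop:flat} reads $xt'=(\Lambda+s+o(1))\,t$. Hence $(\Gamma-\Lambda)e=se$ for the leading coefficient $e$ of any non-zero $t\in\calT$. By Lemma~\ref{lem:T} these coefficients span $w_*^\perp$, which is the Hermitian complement of $\overline{w_*}\in U_{\gamma_*}$. If $\pi$ is the Hermitian projection onto $w_*^\perp$, we obtain
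\begin{equation}\label{eq:Lambda}
\Lambda=\Gamma-s\pi .
\end{equation}

Suppose $s>0$. Since $\Lambda\ge\gamma_*$, the space $U_{\gamma_*}$ is a line, and all other eigenvalues of $\Gamma$ are at least $\gamma_*+s$. The eigenvalues of $\Gamma$ below $1$ are symmetric under $\gamma\mapsto1-\gamma$. If $\gamma_*\ge1/2$, this gives $r\ge d-1$. If $\gamma_*<1/2$, applying \eqref{eq:Lambda} to $w_*\in U_{1-\gamma_*}$ gives $\gamma_*+s=1-\gamma_*$. Then the only eigenvalues below $1$ are the simple eigenvalues $\gamma_*$ and $1-\gamma_*$, so $r=d-2$.

Suppose $s\le0$. Let $0<\gamma\le1$ and $y=\overline{w_{-2-\gamma}}\in U_\gamma$. If $\ip{v_i}{y}\neq0$, then $\gamma_i\le\gamma$. Hence
\[
\gamma|y|^2\ \ge\ \sum_i\gamma_i\,|\ip{v_i}{y}|^2\ =\ \gamma|y|^2-s|\pi y|^2\ \ge\ \gamma|y|^2 .
\]
So $\ip{v_i}{y}\neq0$ implies $\gamma_i=\gamma$. If $w[\infty]$ had two non-zero components, every $v_i$ would be orthogonal to one of them, contrary to \eqref{eq:two}. Thus Proposition~\ref{prop:eigen} applies. It gives $\sigma=\pm1$ and $\gamma_i=\gamma_*$ for all $i$. Then $\Lambda=\Gamma$ and $s=0$.
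\end{proof}

\begin{corollary}\label{cor:exceptional}
The groups $H_4,E_6,E_7,E_8$ do not occur, and $F_4$ occurs only as in row 13.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:dichotomy} we have $\sum\kappa_p\le2$. If the inequality is strict, then $n\ge2d+2$. Otherwise $n=d+4$ or $n=2d+4$. The stabilizer $G_v$ is a proper parabolic subgroup, which gives the following bounds.
\[
\begin{array}{l|cccc}
 & H_4&E_6&E_7&E_8\\\hline
\text{reflections in }G&60&36&63&120\\
\text{reflections in }G_v,\text{ at most}&15&20&36&63\\
\kappa_p,\text{ at least}&1/3&1/6&1/6&1/5
\end{array}
\]
Since $n\ge d+4$, this excludes $H_4$ and $E_8$. For $E_6$ and $E_7$ it forces $n=d+4$ and $\kappa_p=2/n$. For $E_6$ we get $\mu_p(v)=1/2$, but no parabolic subgroup has $18$ reflections. For $E_7$ we get $\mu_p(v)=5/11$, which is not a multiple of $1/63$.

The group $F_4$ has two classes of twelve reflections. Killing either class leaves $S_3$, so each class occurs at least twice among the $\sigma_p$. If $v$ is not proportional to a root, then $G_v$ contains at most three reflections of each class. Then all $\kappa_p\ge1/3$, which is impossible. So, after possibly exchanging long and short roots, $v$ is proportional to a short root. Then $\kappa_p$ is $1/6$ for long and $1/3$ for short reflections. If $k\ge2$ of the $\sigma_p$ are short, then $\sum\kappa_p=(n+k)/6$. The only possibility is $n=8$, $k=4$ and $\sigma=-1$, with all $\gamma_i=1/2$.
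\end{proof}

\section{The remaining groups}\label{sec:list}

Let $\calM$ be of reflection type. Then $G$ is an irreducible finite Coxeter group of rank $d$. We show that $\calM$ is trivial or has the data of a row of Table~\ref{table}.

\subsection*{Recognizing trivial loci}
Suppose $-1\in G$ and $z(v)=0$. Then $-1$ induces an involution of $X$ negating $\omega$. The anti-invariant part of $H^1(X,\Sigma)$ is defined like $H_U$, with $U$ replaced by the space of odd functions on $Gv$. If $Gv=\{\pm e_1,\dots,\pm e_d\}$ for an orthogonal basis, this space is $U$, and $\calM$ is trivial. This covers $d=1$.

For the hexagon and the cube, the space of odd functions is $U\oplus\chi$ for a character $\chi$. We call a reflection \emph{odd} if $\chi=-1$ on it. These are the reflections fixing no vertex. If $k$ of the $\sigma_p$ are odd, then $\chi$ contributes $k-1$ dimensions. So
\begin{equation}\label{eq:codim}
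\calM\text{ has codimension }k-1\text{ in the double of a quadratic stratum.}
\end{equation}

\subsection*{Classical groups}
We apply \eqref{eq:cycles} and \eqref{eq:count} to the standard orbit, whatever $v$ is. For $A_d$ this orbit has $d+1$ elements and $\sigma$ has $r+1$ cycles on it. We get $n\ge2(d+1)+r+1$, that is, $d\le1$.

For $B_d$ and $D_d$ take $y=e_1$. Let $k$ be the number of sign changes among the $\sigma_p$, and let $l$ be the number of negative cycles of $\sigma$. We have $\mu_p=1/d$ for a sign change and $\mu_p=2/d$ otherwise, and $\sigma$ has $2r+l$ cycles on $Gy$. We get
\begin{equation}\label{eq:BD}
2d+k+l\le8,\qquad\text{and equality implies }z(e_1)=0 .
\end{equation}
For $B_d$ we have $k\ge1$, and $k+l$ is even. In view of Corollary~\ref{cor:exceptional}, only $D_4$, $B_3$, $H_3$ and $I_2(m)$ with $m\ge4$ remain.

Proposition~\ref{prop:small} applies to these groups. By part (b), $\gamma_i$ is at most $\sum_\gamma\gamma\,|v_i^\gamma|^2/|v|^2$, where $v_i^\gamma$ is the component in $U_\gamma$. By Schur's lemma the average of this bound is $\sum_\gamma\gamma\dim U_\gamma/d=(d+r)/2d$. So \eqref{eq:count} gives
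\begin{equation}\label{eq:upper}
\sum_{p\in S}\mu_p(v)=4+2\bar\gamma(v)\le5+\frac rd ,
\end{equation}
with equality only if every $v_i$ is an eigenvector of $\sigma$. In each case below, the stratum is read off from Proposition~\ref{prop:small}(b).

\subsection*{Type $D_4$}
Here $n=8+r$. Unless $G_v$ has type $A_3$ we have $\mu_p\ge3/4$, contrary to \eqref{eq:upper}. So $v$ is proportional to $e_1$ up to triality, and $\calM$ is trivial.

\subsection*{Type $B_3$}
Here $n=7+r$ and $k+l=2$. If $Gv$ is neither an octahedron nor a cube, then $\mu_p\ge2/3$ for the sign changes and $\mu_p\ge5/6$ for the other reflections. This contradicts \eqref{eq:upper}. The octahedron gives trivial loci, and by \eqref{eq:codim} so does the cube if $k=1$. If $k=2$, then $l=0$ and $\sigma$ is conjugate to a permutation of the coordinates. These are rows 9--11.

\subsection*{Type $H_3$}
Here $n=7+r$. Unless $Gv$ is an icosahedron we have $\mu_p\ge4/5$, contrary to \eqref{eq:upper}. For the icosahedron $\mu_p=2/3$, so $r\le1$. If $r=1$, equality holds in \eqref{eq:upper}. No two vertices are orthogonal, so this forces $\sigma=\pm1$, a contradiction. Thus $r=0$ and $\bar\gamma=1/3$. Now $-\sigma$ is a rotation by $0$, $2\pi/3$, $2\pi/5$ or $4\pi/5$, and $\bar\gamma$ equals $1/2$, $1/6$, $1/3$ or $1/10$ respectively. This is row 12.

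\subsection*{Type $I_2(m)$}
Here $n=6+r$. By \eqref{eq:upper} the vector $v$ lies on a mirror, so $Gv$ is a regular $m$-gon. For $m=4$ the locus is trivial, so let $m\ge5$. If $m$ is odd, then $\mu_p=1-1/m$. If $m$ is even, then $\mu_p=1-2/m$ when $\sigma_p$ fixes a vertex, and $\mu_p=1$ otherwise.

Let $r=0$. Then $\sigma$ is a rotation by $\pm2\pi\gamma$ with $0<\gamma\le1/2$, and $\bar\gamma=\gamma$. For odd $m$ we get $\gamma=1-3/m$, so $m=5$. This is row 1. For even $m$ we get $\gamma=1-j/m$, where $j\le5$ is the number of $\sigma_p$ fixing a vertex. Hence
\[
(m,j)\in\{(6,3),(6,4),(6,5),(8,4),(8,5),(10,5)\}.
\]
The case $(6,5)$ is trivial by \eqref{eq:codim}. The others are rows 2, 3, 6, 7 and 8.

Let $r\ge1$. There are eight reflections, counting $\sigma$ when $r=1$, and \eqref{eq:upper} says that the proportions of vertices they fix add up to $2$. So $m$ is even and exactly $m$ of them fix a vertex. Both classes of reflections occur, hence $m=6$. If $\sigma$ is odd, the locus is trivial by \eqref{eq:codim}. Otherwise we are in row 4 or 5.

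\section{Each row occurs exactly once}\label{sec:unique}

\subsection*{Uniqueness}
The cover $x:Z\to\PP^1$ determines $\Omega$ up to scale, and orbit closures are irreducible algebraic varieties. So it suffices to show that the covers arising in a given row lie in one irreducible family of the right dimension.

\begin{lemma}
Each of rows 1--11 contains at most one locus.
\end{lemma}

\begin{proof}
In rows 1--8 the space $\calT$ is spanned by one section $t$, and the pairs $(Z,t)$ coming from $\calB$ form a family of dimension $6+r$. Write $t=(t_+,t_-)$ in coordinates in which the vertices are $(\zeta,\zeta^{-1})$ with $\zeta^m=1$. The pair $(Z,t)$ is determined by the polynomials $a=t_+t_-$ and $b=t_+^m+t_-^m$.

In row 1 we have $\deg a\le1$ and $\deg b\le3$, a linear space of dimension six. For even $m$ we replace $b$ by $P=(t_+^{m/2}+t_-^{m/2})^2$. Its zeros of odd order are the points $p$ for which $\sigma_p$ fixes no vertex. If $r=0$, then $\deg a\le1$ and $\deg P\le j$. So $P=c^2e$ with $\deg e=6-j$ and $\deg c\le j-3$. These pairs $(a,P)$ form an irreducible variety of dimension six. In row 5 we have $P=c^2e$ with $a,c,e$ of degree at most two, an irreducible variety of dimension eight. Row 4 corresponds to the irreducible hypersurface $\deg(P-4a^3)\le5$ in it.

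In rows 9--11 equality holds in \eqref{eq:BD}. Hence $(Z/G_{e_1},\ip{e_1}{\Omega})$ is the double cover of a differential in $\calQ(6,-1^2)$, $\calQ(4,2,-1^2)$ or $\calQ(2^3,-1^2)$ respectively. Its pencil of anti-invariant forms recovers $(Z,\Omega)$ up to an affine change of $x$. These strata have dimension $4+r$, so $\calM$ is determined by a component of the stratum. By Lanneau \cite{Lanneau} the last two strata are connected, and the first has one hyperelliptic and one non-hyperelliptic component. On the hyperelliptic component the whole pencil is pulled back from a curve of genus two. This is impossible here, because the six functions $\ip{\pm e_i}{w}$ are distinct.
\end{proof}

\begin{lemma}
Row 12 contains at most one locus.
\end{lemma}

\begin{proof}
Choose basic invariants $P_2=\ip{\cdot}{\cdot}$, $P_6$, $P_{10}$ such that $P_6$ and $P_{10}$ vanish to order two and four along the five-fold axes. On a mirror they are polynomials in $P_2$ and $q$, where $q$ is the quadratic form that vanishes on the five-fold axes and equals $P_2$ on the three-fold axes. Their restrictions to the sphere are critical on the three-fold axes. So after scaling we have, on the mirror,
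\begin{equation}\label{eq:mirror}
P_6=\tfrac13q^3-\tfrac12P_2q^2,\qquad P_{10}=\tfrac15q^5-\tfrac14P_2q^4,\qquad dP_{10}=q^2dP_6+\tfrac14q^4dP_2 .
\end{equation}

Take $0\neq t\in\calT$ such that $t[\infty]$ has no component in $U_{7/10}$. In eigencoordinates $y_0,y_+,y_-$ for $\sigma$, the exponents at $\infty$ are at most $(\frac12,\frac3{10},-\frac3{10})$ for $t$ and $(-\frac52,-\frac{27}{10},-\frac{23}{10})$ for $w$. By Proposition~\ref{prop:small}(b) and $t[\infty]\perp w[\infty]$, all of these except possibly $-\frac3{10}$ are attained. The invariants involve only monomials $y_0^iy_+^jy_-^k$ with $j\equiv k\bmod 5$. Comparing exponents shows that $P_2(t)$ has degree one, and we normalize $x=P_2(t)$. This leaves a four-dimensional family of pairs $(Z,t)$. The same comparison gives the following.
\begin{itemize}
\item The polynomials $B=P_6(t)$ and $C=P_{10}(t)$, which determine $(Z,t)$, have degrees at most $2$ and $4$.
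\item At the point $t$ we have $dP_2(w)=0$, the value $dP_6(w)$ is a non-zero constant, and $dP_{10}(w)=L\,dP_6(w)$ with $\deg L\le1$.
\item $\prod_{\alpha>0}\ip\alpha t^2=c^2\prod_{p\in S}(x-p)$ with $\deg c=3$.
\end{itemize}
Put $E=3B+\frac32xL$ and $F=-\frac{15}2(C-LB-\frac14xL^2)$. Let $p$ be a zero of $c$ such that $t(p)$ is not on a five-fold axis. We claim that near $p$ there is a branch $\nu$ of $\sqrt L$ with $\nu(p)\neq0$ and
\begin{equation}\label{eq:cong}
E\equiv\nu^3\bmod c,\qquad F\equiv\nu^5\bmod c^2 .
\end{equation}

Suppose first that $t(p)$ lies on a single mirror $\alpha^\perp$. Then $\ip\alpha t^2=O(c^2)$ and $\ip\alpha t\ip\alpha w=O(c)$. Evaluate $q$ at the projection of $t$ to the mirror. The first two formulas in \eqref{eq:mirror} hold for $t$ modulo $c^2$, and the third gives $L\equiv q^2\bmod c$. The $q$-derivative of $P_{10}-LP_6$ is divisible by $q^2-L$, so \eqref{eq:cong} follows.

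If $t(p)$ lies on an axis, then $dP_6$ is proportional to $dP_2$ there. Since $dP_6(w)\neq0$, we must have $t(p)\neq0$, $p\in S$ and $|t-t(p)|\asymp|x-p|^{1/2}$. On a two-fold axis the previous argument applies to the mirror other than that of $\sigma_p$. On a three-fold axis $c$ has a simple zero. With $q_0=q(t(p))$, the differential of $P_{10}-q_0^2P_6-\frac14q_0^4P_2$ vanishes to second order at $t(p)$, because by \eqref{eq:mirror} it does so along three mirrors. Applying it to $w$ and $t'$ gives $L=q_0^2$ and $C'-LB'=L^2/4$ at $p$. This yields \eqref{eq:cong} and proves the claim.

Two special cases have at most three parameters and can be discarded. If some $t(p)$ lies on a five-fold axis, then $p$ is a double zero of $c$, and
\[
B(p)=0,\qquad L\equiv-2B/x\bmod(x-p)^2,\qquad C\equiv-B^2/x\bmod(x-p)^3 .
\]
With \eqref{eq:cong} at the third zero of $c$, this determines $(B,C)$ up to finitely many choices from $L$ and that zero. Next, suppose $L$ is constant, so that $c$ divides $F'$. Then either $E$ and $F$ are the constants $\nu^3$ and $\nu^5$, or $F$ is a quartic with critical values in $\{\pm L^{5/2}\}$ and $c$ is proportional to $F'$.

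So we may use $\nu$ as a variable. Let $\nu_1,\nu_2,\nu_3$ be its values at the zeros of $c$, with elementary symmetric functions $s_1,s_2,s_3$. By \eqref{eq:cong}, $F-\nu^5$ is the product of $\prod(\nu-\nu_i)^2$ and a non-zero polynomial of degree at most two. Its coefficients of $\nu^7$, $\nu^3$ and $\nu$ vanish. The determinant of these three linear conditions is
\[
4s_3\,(s_1s_2-s_3)\,(s_2^2+s_1s_3).
\]
Here $s_3\neq0$. Also $s_1s_2-s_3=\prod_{i<j}(\nu_i+\nu_j)\neq0$, because $\nu_i^2=\nu_j^2$ forces the two zeros, and hence the two branches, to agree. So $s_2^2+s_1s_3=0$. Thus $(B,C)$ is determined by $L$ and a point of this quadric, and these data form an irreducible variety of dimension four.
\end{proof}

\begin{lemma}
Row 13 contains at most one locus.
\end{lemma}

\begin{proof}
By \eqref{eq:cycles} and \eqref{eq:count} we have $z(y)=0$ for the long roots as well. So Proposition~\ref{prop:flat} holds for both orbits of roots. Normalize the roots to unit length, and put $\epsilon_\beta=\pm1$ according to the class of $\beta$. For $u\in U_\CC$ off the mirrors, let $K(u)$ be the space of $y\in U_\CC$ such that
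\[
\sum_{\beta>0}\epsilon_\beta\frac{\ip\beta y}{\ip\beta u}\,\beta\otimes\beta\quad\text{acts as a scalar on }u^\perp .
\]
Then $u\in K(u)$. Subtracting the two instances of Proposition~\ref{prop:flat} gives $w'\in K(w)$.

We claim that $\dim K(w)=2$ near $p\in S$. Let $\alpha$ be the root of $\sigma_p$ and $\tau=(x-p)^{1/2}$. Up to scale $w=\alpha+\tau u+O(\tau^2)$, where $u\in\alpha^\perp$ is orthogonal to no root in $\alpha^\perp$. Test the vectors $\tau y$ with $y\in\alpha^\perp$ and let $\tau\to0$. The operator tends to the analogous sum over the roots $e_j$ and $(e_j\pm e_k)/\sqrt2$ of $\alpha^\perp$. Its off-diagonal entries are $\pm(y_ku_j-y_ju_k)/(u_j^2-u_k^2)$, and they vanish only if $y$ is proportional to $u$. This proves the claim. Hence at most one of the curves $[w]$ passes through a given point of the Zariski open subset of $\PP(U_\CC)$ where $\dim K\le2$.

Next, a germ of the curve $[w]$ determines $x$ up to a M\"obius transformation. Indeed, by Proposition~\ref{prop:flat} it determines $\calT$ up to multiplication by a common function, and each $\ip tt$ is a polynomial of degree at most one. These polynomials are not all proportional. Otherwise they would have a common zero $p\in\PP^1$, and by Lemma~\ref{lem:T} a hyperplane of $U_\CC$ would be totally isotropic.

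So the curve $[w]$ determines $(X,\omega)$ up to two parameters, the position of $\infty$ and the scale of $\omega$. Since $\dim\calM=4$, the curves coming from $\calM$ form a two-dimensional family that sweeps out a Zariski dense subset of $\PP(U_\CC)$, and both parameters vary freely. Any two such loci therefore share their generic members.
\end{proof}

\subsection*{Existence}
Consider an algebraic family of pairs $(Z,\Omega)$ of dimension $6+r$ in which $U$ has multiplicity four, $x\Omega$ is holomorphic and $z(v)=0$. A surface $(X,\omega)$ determines the pencil up to countably many choices, so these surfaces form a family of dimension $4+r$. Their periods lie in $H_U$, which is defined over $\RR$ and has the same dimension. As in \cite{MMW,EMMW}, the closure of the family is therefore $\GL^+(2,\RR)$-invariant. It is a pencil locus.

\begin{proof}[Finishing the proof of Theorem~\ref{thm:main}]
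Rows 1--3, 6--8, 12 and 13 are realized in \cite{MMW,EMMW,Lam}. It remains to construct the other five.

For row 5, take generic quadratic polynomials $a,c,e$ and put $P=c^2e$. The equations $t_+t_-=a$ and $(t_+^3+t_-^3)^2=P$ define an $I_2(6)$-cover. Its local monodromies are vertex-fixing reflections at the six zeros of $P-4a^3$, and odd reflections at the two zeros of $e$. It is connected, because $y^3-3ay-\sqrt P$ is irreducible over $\CC(x,\sqrt e)$. The multiplicity of $U$ is four. Since $t\neq0$ lies in $\calT$, the two residue conditions in the proof of Lemma~\ref{lem:T} are dependent. This means that $x\Omega$ is holomorphic for some holomorphic $\Omega\neq0$. By \eqref{eq:cycles} and \eqref{eq:count} we have $z(v)=0$, and the family has dimension eight.

For row 4, take a zero $p$ of $P-4a^3$ and replace $(x,\Omega)$ by $(1/(x-p),(x-p)\Omega)$. Again $z(v)=0$, and the dimension drops by one.

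By \eqref{eq:codim}, the loci in rows 3, 4 and 5 have codimension one in the doubles of $\calQ(6,-1^2)$, $\calQ(4,2,-1^2)$ and $\calQ(2^3,-1^2)$. On them $\omega$ and $x\omega$ have no common zero. So on nearby surfaces of these doubles, the anti-invariant pencil still has degree six, and its monodromy lies in $B_3$. Each of the two odd reflections either persists, or splits into a sign change and a reflection of the other class. If both persisted, the periods would stay in $H_U$, which is too small. So the generic monodromy group is $B_3$, and the double is a pencil locus with $v=e_1$. By Theorem~\ref{thm:auto} it is of reflection type, with $k=2$ and $r=1,2,3$ respectively. For $y=(1,1,1)$ we have
\[
\sum_p\mu_p(y)=4+\frac{r+1}2,\qquad \bar\gamma(y)\ge\frac{r+1}4 .
\]
Hence $z(y)=0$, and replacing $e_1$ by $y$ gives rows 9--11.

Finally, these five loci are non-trivial. An involution of $X$ acting as $-1$ on $T\calM$ preserves $x$ and negates $\omega$, so it is the one induced by $-1\in G$. By \eqref{eq:codim}, $\calM$ has codimension one in the corresponding double.
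\end{proof}

\begin{thebibliography}{99}

\bibitem{Apisa} P.~Apisa, \emph{Hurwitz--Hecke invariant subvarieties}, arXiv:2310.13776.

\bibitem{Con} \emph{Contractive orbit closures and the classification of totally geodesic submanifolds of Teichm\"uller space}, preprint (2026), arXiv:2612.29359.

\bibitem{CHL} W.~Couwenberg, G.~Heckman and E.~Looijenga, \emph{Geometric structures on the complement of a projective arrangement}, Publ. Math. IH\'ES \textbf{101} (2005).

\bibitem{DR} V.~Delecroix and J.~R\"uth, \emph{A new orbit closure in genus 8?}, arXiv:2110.05407.

\bibitem{EFW} A.~Eskin, S.~Filip and A.~Wright, \emph{The algebraic hull of the Kontsevich--Zorich cocycle}, Ann. of Math. \textbf{188} (2018).

\bibitem{EMMW} A.~Eskin, C.~McMullen, R.~Mukamel and A.~Wright, \emph{Billiards, quadrilaterals and moduli spaces}, J. Amer. Math. Soc. \textbf{33} (2020).

\bibitem{EMM} A.~Eskin, M.~Mirzakhani and A.~Mohammadi, \emph{Isolation, equidistribution, and orbit closures for the $\mathrm{SL}(2,\RR)$ action on moduli space}, Ann. of Math. \textbf{182} (2015).

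\bibitem{Filip} S.~Filip, \emph{Splitting mixed Hodge structures over affine invariant manifolds}, Ann. of Math. \textbf{183} (2016).

\bibitem{Lam} Y.~H.~J.~Lam, \emph{Invariant subvarieties, reflection groups, and non-abelian Hodge theory}, arXiv:2612.23333.

\bibitem{Lanneau} E.~Lanneau, \emph{Connected components of the strata of the moduli spaces of quadratic differentials}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{41} (2008).

\bibitem{McM} C.~McMullen, \emph{Billiards and Teichm\"uller curves}, Bull. Amer. Math. Soc. \textbf{60} (2023).

\bibitem{MMW} C.~McMullen, R.~Mukamel and A.~Wright, \emph{Cubic curves and totally geodesic subvarieties of moduli space}, Ann. of Math. \textbf{185} (2017).

\bibitem{Veselov} A.~Veselov, \emph{Deformations of the root systems and new solutions to generalised WDVV equations}, Phys. Lett. A \textbf{261} (1999).

\end{thebibliography}

\end{document}
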